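\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{The Deterministic Channel Model Gives the Generalized Degrees of Freedom of Almost Every Gaussian Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear deterministic model replaces each gain of a Gaussian network by a shift of $Q$-ary digits. We prove that, as $Q$ grows, this model gives the correct generalized degrees of freedom region for every topology and every message set, with any number of hops and antennas, provided that gains and shifts are generic. For almost all link strengths this holds for all nonzero channel coefficients, with the usual shifts. For arbitrary strengths, including the ordinary degrees of freedom setting, it holds for almost all coefficients after a negligible perturbation of the shifts. The proof translates arbitrary codes in both directions. The relative error due to the alphabet is $O(1/\log Q)$. This order is best possible, and the binary model can err in either direction.
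\end{abstract}

\section{Introduction}
The capacity of a wireless network with several flows is rarely known, and much of our understanding rests on two approximations. The degrees of freedom (DoF) describe the growth of capacity with the signal-to-noise ratio, and the generalized degrees of freedom (GDoF) \cite{ETW} do so for links of different strengths. The linear deterministic model of Avestimehr, Diggavi and Tse \cite{ADT} discards the noise and lets each link shift a string of digits. It is common practice to solve the deterministic problem first and then look for a Gaussian version of the solution.

Cadambe, Jafar and Shamai \cite{CJS} carried out such a translation for an interference alignment scheme. They obtained nearly $K/2$ DoF on a $K$ user channel whose gains are powers of an integer $Q$. They noted that no general connection between the two approximations had been established, and suggested that their argument might extend to randomly chosen channels. Subsequent work gives the following picture.
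\begin{enumerate}
\item The two models agree for a number of particular networks, among them the two user \cite{BT}, many-to-one \cite{BPT} and symmetric \cite{JV} interference channels. In each case the agreement is shown by solving both problems.
\item The linear deterministic model can be wrong by an unbounded amount \cite{ADT,AK}. The truncated and discrete superposition models \cite{ADT,AK} repair this for relay networks and interference channels, but they keep the multiplication by the actual gains. The lower triangular model \cite{NM} uses all digits of the gains, and gives the capacity of the two user $X$ channel within a constant gap outside an outage set.
\item The DoF depend on the arithmetic of the gains. A fully connected interference channel with $K\ge3$ users has $K/2$ DoF for almost all gains \cite{Mot,WSV,SB} and strictly fewer for rational gains \cite{EO}. Generic two-hop networks have $K$ DoF \cite{SA}. These results rely on fine properties of the coefficients, which shifts do not appear to capture.
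\end{enumerate}
To our knowledge, there has been no theorem saying when the shift model can be trusted for a network that has not already been solved. This paper provides one. We do the following.
\begin{enumerate}
\item We show that a Gaussian network with generic gains and the corresponding deterministic network with generic shifts can each run any code designed for the other, with a relative rate loss of $O(1/\log Q)$. Both schemes and outer bounds therefore transfer.
\item We deduce that the GDoF region exists as a limit and is continuous in the link strengths, and that for almost all strengths it is the same for every choice of nonzero coefficients.
\item We show that a large alphabet is necessary.
\end{enumerate}

The construction uses monomials in the gains, as in \cite{CJ,Mot}. Relays that convert between two families of monomials appear in \cite{SA}, and integer combinations of delays play the role of monomials in \cite{GTY}. Our main step is a positional number system in which multiplication by each of the gains shifts nearly all digits.

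\section{The Deterministic Network}
A network has finitely many nodes, each with finitely many transmit and receive antennas. It has a set $\E$ of links $e=(i,j)$, each from a transmit antenna $j$ to a receive antenna $i$. At most $D$ links enter any one antenna. There are finitely many independent, uniformly distributed messages. Each is initially known to a nonempty set of nodes and is demanded by a nonempty set of other nodes. The inputs of a node at time $t$ are functions of the messages it knows and of its outputs before time $t$. This covers relaying, feedback through the channel, two-way and multicast traffic, and shared messages.

Rates $R_w$ are achievable if the average error probability can be made to vanish. We fix arbitrary weights $\lambda_w\ge0$ and use the word \emph{capacity} for the supremum of $\sum_w\lambda_wR_w$. Capacity regions are closed and convex, so they are determined by these suprema. Logarithms are to base $2$ unless marked.

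The links are divided into classes $k=1,\dots,r$, and links in one class have identical parameters. Ordinarily each link is its own class. Larger classes describe symmetric or reciprocal networks. A subscript $e$ on a parameter refers to the class of $e$.

The deterministic network has an alphabet $\Z_Q$, $Q\ge2$, and a vector $n=(n_1,\dots,n_r)$ of positive integer shifts. In each slot, antenna $j$ sends digits $x_j(p)$ at \emph{positions} $p\le0$, with $p=0$ the most significant. Antenna $i$ observes
\begin{equation}\label{eq:det}
y_i(\ell)=\sum_{e=(i,j)}x_j(\ell-n_e)\bmod Q,\qquad \ell\ge1,
\end{equation}
where $x_j(p)=0$ for $p>0$. Thus link $e$ raises position $p$ to the \emph{height} $p+n_e$, and digits of height at most $0$ are lost. With $m=\max_kn_k$, only the positions $-m<p\le0$ matter. For prime $Q$ this is the model of \cite{ADT}. We write $C_Q(n)$ for its capacity.

Let $\alpha\in(0,\infty)^r$ be a vector of link strengths. A sequence of shifts $n=n^{(N)}$ is \emph{generic for $\alpha$} if $n/N\to\alpha$ and, for every nonzero $z\in\Z^r$, we have $z\cdot n\ne0$ for all large $N$.

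If the $\alpha_k$ are linearly independent over the rationals, the usual choice $n_k=\lfloor N\alpha_k\rfloor$ is generic. For any other $\alpha$ a small perturbation suffices, and we may even prescribe the parities. Indeed, give each $n_k$ a list of $M=\lfloor\sqrt N\rfloor$ consecutive values of the desired parity near $N\alpha_k$. Each equation $z\cdot n=0$ excludes at most $M^{r-1}$ of the $M^r$ candidates. So some candidate avoids all such equations with $0<\|z\|_\infty\le L$ as soon as $M>(2L+1)^r$.

For example, take the $K$ user interference channel with all $\alpha_k=1$. Choose generic shifts that are even on direct links and odd on cross links. As in \cite{CJS}, let every user send on even positions only. All interference then arrives at odd heights, and the sum rate is $(K/2-o(1))N\log Q$.

\section{The Gaussian Network}
The Gaussian network has the same nodes, links and messages. Its outputs are
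\begin{equation}
Y_i(t)=\sum_{e=(i,j)}g_eX_j(t)+Z_i(t),\qquad g_k=h_kP^{\alpha_k/2}.
\end{equation}
All quantities are real. The coefficients $h_k$ are nonzero constants known to all nodes, and the $Z_i(t)$ are independent standard Gaussians. A code of length $T$ must satisfy $\frac1T\sum_t\mathrm{E}X_j(t)^2\le1$ for each $j$. We write $C(P)$ for the capacity. The ordinary DoF setting is $\alpha=(1,\dots,1)$.

For a vector $z$ of nonnegative integers let $h^z=\prod_kh_k^{z_k}$, and define $g^z$ in the same way. The gains are \emph{generic} if, for every real $a$, the numbers $h^z$ indexed by the $z$ with $z\cdot\alpha=a$ are linearly independent over the rationals. This holds in each of two cases:
\begin{enumerate}
\item The $\alpha_k$ are linearly independent over the rationals, as is true for almost all $\alpha$, and $h$ is arbitrary.
\item The $h_k$ are algebraically independent, as is true for almost all $h$, and $\alpha$ is arbitrary.
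\end{enumerate}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every network with generic gains, the limit
\[
d=\lim_{P\to\infty}\frac{C(P)}{\frac12\log P}
\]
exists. For every $Q\ge2$ and every sequence of shifts generic for $\alpha$, all limit points of $C_Q(n)/(N\log Q)$ as $N\to\infty$ lie between
\[
\Big(1-\frac{c}{\log Q}\Big)d\quad\text{and}\quad\Big(1+\frac{c}{\log Q}\Big)d,
\]
where $c=3|\E|\alpha_{\max}/\alpha_{\min}+\log(2D)$.
\end{theorem}

\begin{corollary}\label{cor}
For generic gains, $d$ is a function $d(\alpha)$ of the strengths alone, and this function is continuous on $(0,\infty)^r$.
\end{corollary}

Applied to the example of Section II, the theorem turns the even/odd scheme into a proof that almost every constant interference channel achieves $K/2$ DoF. That conclusion is known \cite{Mot,SB}, but this route to it is the one suggested in \cite{CJS}.

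The corollary shows that the loss at rational gains \cite{EO} is confined to a null set of strengths. For every rationally independent $\alpha$ close to $(1,\dots,1)$, the $K$ user interference channel achieves nearly $K/2$ GDoF with \emph{any} nonzero coefficients, even if they all equal $1$. In the same way, the result of \cite{SA} that the $K\times K\times K$ network has $K$ DoF for almost all constant gains gives nearly $K$ GDoF for any nonzero coefficients at such strengths. It also gives normalized sum capacity $K-O(1/\log Q)$ for the deterministic version of that network.

Some genericity is needed on both sides. The interference channel with all gains equal has one DoF, and so does its deterministic version with all shifts equal. The next result shows that the limit in $Q$ is needed too.

\begin{theorem}\label{thm:alph}
Let all strengths equal $1$ and let gains and shifts be generic.
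\begin{enumerate}
\item For some network and weights, $d=3$, while for every even $Q$,
\[
\limsup_{N\to\infty}\frac{C_Q(n)}{N\log Q}\le3-\frac1{3\log Q}.
\]
\item For some network and weights, $d\le6$, while $\liminf_{N\to\infty}C_2(n)/N\ge7$.
\end{enumerate}
\end{theorem}

\section{The Translation Scheme}
When the gains are powers of $Q$, multiplication by a gain shifts the base-$Q$ digits of a signal. For other gains we replace the place values $Q^p$ by numbers $A(p)$ that satisfy $A(p+n_e)=g_eA(p)$ for most $p$. This cannot hold for all $p$, because the shifts obey integer relations that the gains do not. With generic shifts these relations are long, so the exceptional positions can be made rare. The digits in those positions will be sent separately.

\subsection{A Number System Adapted to the Gains}
Fix an integer $L\ge1$, let $\mathcal{B}=\{0,\dots,L-1\}^r$, and let $1_e\in\Z^r$ be the unit vector of the class of $e$. Take $N$ so large that $z\cdot n\ne0$ whenever $0<\|z\|_\infty\le L$. The following lemma is a form of Rokhlin's lemma, and its proof uses min-wise hashing \cite{Bro}.

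\begin{lemma}\label{lem:tile}
There are maps $b:\Z\to\Z$ and $z:\Z\to\mathcal{B}$ with $p=b(p)+z(p)\cdot n$ that have the following property. Call the pair $(e,p)$ \emph{matched} if
\[
b(p+n_e)=b(p),\qquad z(p+n_e)=z(p)+1_e.
\]
Then at most $2|\E|m/L$ pairs with $-m<p\le0$ are unmatched.
\end{lemma}
\begin{IEEEproof}
Give the integers independent scores, uniform on $[0,1]$. Let $b(p)$ be the integer of highest score among the numbers $p-z\cdot n$, $z\in\mathcal{B}$, and let $z(p)$ be the corresponding $z$. The candidates for $b(p+n_e)$ are the numbers $p-z\cdot n$ with $z\in\mathcal{B}-1_e$.

The map $z\mapsto z\cdot n$ is injective on $\mathcal{B}\cup(\mathcal{B}-1_e)$. This union has $(L+1)L^{r-1}$ elements, of which $(L-1)L^{r-1}$ lie in both sets. If the highest score over the union belongs to one of the latter, then $(e,p)$ is matched. So each pair is unmatched with probability at most $2/(L+1)$, and some outcome has no more than the expected number of unmatched pairs.
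\end{IEEEproof}

Now let $B\ge2$ be a real number and let $J\ge1$ be the number of digits to be stored at each position. For $s=1,\dots,J$ define the place values
\begin{equation}
A(p,s)=\theta_{b(p),s}\,B^{b(p)}g^{z(p)},
\end{equation}
where the multipliers $\theta_{b,s}\in[\frac12,1]$ will be chosen below. By construction,
\begin{equation}\label{eq:shift}
A(p+n_e,s)=g_eA(p,s)\quad\text{if $(e,p)$ is matched.}
\end{equation}
With $\sigma=rL\max_k\big|\log_B|g_k|-n_k\big|$ we also have
\begin{equation}\label{eq:size}
B^{p-\sigma}\le B^{b(p)}|g^{z(p)}|\le B^{p+\sigma},\qquad |g_e|\le B^{n_e+\sigma}.
\end{equation}

Genericity of the gains enters only through the next observation. For given $L$ and an integer $U\ge1$ there is $\Delta\in(0,1]$ such that, for all large $P$ and all nonzero $v\in\{-U,\dots,U\}^{\mathcal{B}}$,
\begin{equation}\label{eq:gen}
\Big|\sum_zv_zg^z\Big|\ge\Delta\max_{z:v_z\ne0}|g^z|.
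\end{equation}
To see this, let $a$ be the largest value of $z\cdot\alpha$ on the support of $v$. The sum equals $P^{a/2}(\sum_{z\cdot\alpha=a}v_zh^z+o(1))$, with a nonzero leading coefficient. The maximum is $O(P^{a/2})$, and there are only finitely many $v$.

We choose the multipliers at random, in the manner of the projection theorems used in \cite{WSV}.

\begin{lemma}\label{lem:sep}
Assume \eqref{eq:gen} and $(2U+1)^J\le B$, and put
\[
\tau(a)=\frac{\Delta B^{a-\sigma-1}}{8m^2}.
\]
Let at most $m$ intervals of integers be given, each with at most $m$ elements. The multipliers can be chosen so that, for each given interval $I$ and each nonzero array $v(p,s)\in\{-U,\dots,U\}$,
\[
\Big|\sum_{p\in I}\sum_{s=1}^JA(p,s)v(p,s)\Big|>\tau(\min I).
\]
\end{lemma}
\begin{IEEEproof}
Take the $\theta_{b,s}$ independent and uniform on $[\frac12,1]$. Fix $I$ and $v$, and let $a=\min I$. Let $p^*$ be the largest position at which $v$ is nonzero, say $v(p^*,s^*)\ne0$, and let $b^*=b(p^*)$. The sum is linear in $\theta_{b^*,s^*}$, with coefficient
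\[
B^{b^*}\sum_{p\in I:\,b(p)=b^*}v(p,s^*)g^{z(p)}.
\]
The vectors $z(p)$ in this expression are distinct. By \eqref{eq:gen} and \eqref{eq:size}, its absolute value is at least $\Delta B^{p^*-\sigma}$. Hence the desired inequality fails with probability at most
\[
\frac{4\tau(a)}{\Delta B^{p^*-\sigma}}=\frac{B^{a-1-p^*}}{2m^2}.
\]
At most $B^{p^*-a+1}$ arrays have a given $p^*$, and there are at most $m^2$ pairs $(I,p^*)$. The total failure probability is therefore at most $\frac12$.
\end{IEEEproof}

\subsection{The Cost of Side Information}
An \emph{assisted code} of length $T$, for either network, has two extra resources. The nodes share common randomness. Also, after every channel use, each link delivers without error a binary string, which its transmitting node chooses from a prefix-free set. In the Gaussian case we require $|X_j(t)|\le1$ always.

Let $\rho T$ be the expected total length of all the strings. We say that the code \emph{conveys} the rates $R_w$ if $I(W_w;\hat W_w)\ge TR_w$ for the estimate $\hat W_w$ formed at each node that demands the message $W_w$. Let $\Gamma$ be the smallest capacity of a link used alone, that is, $\min_k\frac12\log(1+g_k^2)$ or $\min_kn_k\log Q$.

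\begin{lemma}\label{lem:side}
If an assisted code conveys the rates $R_w$, then the rates $R_w/(1+\rho/\Gamma)$ lie in the capacity region of the unassisted network.
\end{lemma}
\begin{IEEEproof}
We run $M$ copies of the code in step with one another, as in \cite{KEM}. Fix $\eta>0$. For each $w$ with $R_w>0$, draw an outer codebook of $2^{M(TR_w-\eta)}$ words of length $M$, whose symbols are independent and uniform on the message set of the assisted code. The symbols of the selected word serve as the messages of the $M$ copies. Averaged over the codebooks, the copies of the assisted code are independent and identically distributed.

After step $t$ of all copies, each link in turn sends the concatenation of its $M$ strings while all other antennas are silent. Let $\rho_{e,t}$ be the expected length of one such string. By the law of large numbers and the point-to-point coding theorem, $M(\rho_{e,t}+\eta)/\Gamma$ slots suffice, with failure probability tending to zero as $M\to\infty$. There are finitely many pairs $(e,t)$. So the whole procedure agrees with the assisted one except on an event of vanishing probability, and it takes $M(T+T\rho/\Gamma+O(\eta))$ slots.

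In the assisted procedure, each node that demands $W_w$ sees the outer codeword through a memoryless channel of mutual information at least $TR_w$, and so decodes it reliably. Finally, fix good values of the codebooks and of the common randomness, and let $\eta\to0$. In the Gaussian case the power constraint holds for every such value.
\end{IEEEproof}

\subsection{From Deterministic Codes to Gaussian Codes}
Write $d_-$ and $d_+$ for the lower and upper limits of $C(P)/(\frac12\log P)$. We show that
\begin{equation}\label{eq:one}
\limsup_{N\to\infty}\frac{C_Q(n)}{N}\le d_-\log(2DQ).
\end{equation}

Fix $Q$, $L$ and a large $N$, and let $P\to\infty$. Set
\[
U=D(Q-1),\quad B=P^{1/(2N)},\quad J=\Big\lfloor\frac{\log B}{\log(2DQ)}\Big\rfloor.
\]
Then $(2U+1)^J\le B$ and $JQ\le B$. As $P\to\infty$, the number $\sigma$ tends to $\sigma_N=rL\max_k|N\alpha_k-n_k|$, which is $o(N)$. Put $a=\lceil3\sigma_N\rceil+7$, so that $a\le m$ for large $N$ and $a\ge3\sigma+4$ for large $P$. Apply Lemma \ref{lem:sep} to the single interval $\{a,\dots,m\}$.

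One Gaussian slot will carry one slot of each of $J$ copies of the deterministic network. Regard the digits $x_j(p,s)$ of copy $s$ as integers in $\{0,\dots,Q-1\}$, and send
\[
X_j=\frac1{2B^{\sigma+1}}\sum_{-m<p\le0}\ \sum_{s=1}^JA(p,s)x_j(p,s).
\]
By \eqref{eq:size}, $|X_j|\le1$. As side information, link $e$ carries all digits whose height on that link lies in $\{1,\dots,a-1\}$, and all unmatched digits of height at least $a$.

The receiver multiplies $Y_i$ by $2B^{\sigma+1}$ and subtracts the contributions of these digits. By \eqref{eq:shift}, it is left with
\begin{equation}\label{eq:left}
\sum_{\ell=a}^m\sum_{s=1}^JA(\ell,s)y_i'(\ell,s)+Z_i',
\end{equation}
where $y_i'(\ell,s)\in\{0,\dots,U\}$ is the integer sum of the matched digits of copy $s$ that arrive at height $\ell$. The term $Z_i'$ consists of the digits of height at most $0$ and the noise. By \eqref{eq:size},
\[
|Z_i'|\le2DB^{2\sigma+1}+2B^{\sigma+1}|Z_i|.
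\]
If $|Z_i|\le B$ and $P$ is large, this is at most $4B^{2\sigma+2}\le\tau(a)/2$. By Lemma \ref{lem:sep}, nearest point decoding of \eqref{eq:left} then recovers every $y_i'(\ell,s)$. Adding the side information digits and reducing modulo $Q$ gives exactly the outputs \eqref{eq:det} of all $J$ copies.

Now fix a deterministic code of length $T$, with rates $R_w$ and error probability at most $\eta$, and run it on each copy with independent messages. The probability that some noise sample in the block exceeds $B$ in absolute value tends to zero with $P$. For large $P$, each copy therefore has error probability at most $2\eta$. By Fano's inequality and the independence of the messages, the assisted Gaussian code conveys the rates $J((1-2\eta)R_w-1/T)^+$.

Since $J\lceil\log Q\rceil\le\log B$, the side information satisfies
\[
\rho\le|\E|(a+2m/L)\log B,
\]
while $\Gamma/\log B\to N\alpha_{\min}$. Apply Lemma \ref{lem:side} and let $P\to\infty$, and afterwards let $\eta\to0$ and $T\to\infty$. This gives
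\[
\frac{C_Q(n)}{N\log(2DQ)}\le d_-\Big(1+\frac{|\E|(a+2m/L)}{N\alpha_{\min}}\Big).
\]
As $N\to\infty$ we have $a/N\to0$ and $m/N\to\alpha_{\max}$. Letting $L\to\infty$ last proves \eqref{eq:one}.

\subsection{From Gaussian Codes to Deterministic Codes}
Fix $Q>D$ and set
\[
U=\Big\lfloor\frac{Q-1}{D}\Big\rfloor,\quad B=2U+1,\quad J=1,\quad L=\lceil\log Q\rceil.
\]
We drop the index $s$. Let $N$ and $P$ tend to infinity together, with $|\log_B\sqrt P-N|\le1$, so that $\sigma=o(N)$. We show that
\begin{equation}\label{eq:two}
C(P)\le\Big(1+\frac{c_1}{\log Q}+o(1)\Big)C_Q(n),
\end{equation}
where $c_1=3|\E|\alpha_{\max}/\alpha_{\min}$. We do so by reproducing the Gaussian outputs, with exactly the right distribution, on the assisted deterministic network. None of the $o(N)$ terms below depends on the Gaussian code.

\emph{Step 1: expanding a real input.} Let $a_0=1$, and let $a_1>\dots>a_q$ be the distinct values of $1-n_k$. Apply Lemma \ref{lem:sep} to the intervals $I_u=\{a_u,\dots,a_{u-1}-1\}$, $u=1,\dots,q$. The set
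\[
\mathcal{S}_u=\Big\{\sum_{p\in I_u}A(p)x(p):x(p)\in\{0,\dots,U\}\Big\}
\]
then has $(U+1)^{|I_u|}$ points, which are more than $\tau_u=\tau(a_u)$ apart. By \eqref{eq:size}, it lies in $[-M_u,M_u]$, where $M_u=B^{a_{u-1}+\sigma}$.

A standard random covering argument gives a set $\mathcal{O}_u$ of $2^{|I_u|+o(N)}$ offsets such that every point of $[-M_u,M_u]$ is within $\tau_u$ of $\mathcal{O}_u+\mathcal{S}_u$. To see this, take a $\tau_u/2$-net of the interval with at most $3M_u/\tau_u$ points. For an offset $o$ uniform on $[-3M_u,3M_u]$, a given net point is within $\tau_u/2$ of $o+\mathcal{S}_u$ with probability $\pi_u=\tau_u|\mathcal{S}_u|/(6M_u)$. So $\lceil\pi_u^{-1}\ln(4M_u/\tau_u)\rceil$ independent offsets serve the whole net with positive probability. The logarithm is $O(N)$, and
\[
\pi_u^{-1}=\frac{48m^2}{\Delta}B^{2\sigma+1}\Big(\frac B{U+1}\Big)^{|I_u|}\le2^{|I_u|+o(N)}.
\]

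Given a real input $X_j$, start from $\xi_0=X_j-\lfloor X_j\rfloor$ and write successively
\[
\xi_{u-1}=o_u+\sum_{p\in I_u}A(p)x_j(p)+\xi_u,\qquad|\xi_u|\le\tau_u,
\]
with $o_u\in\mathcal{O}_u$. This is possible because $|\xi_0|\le M_1$ and $\tau_{u-1}\le B^{a_{u-1}}\le M_u$. The antenna transmits the digits $x_j(p)$. For a link $e=(i,j)$ with $1-n_e=a_u$ we obtain
\begin{align}
g_eX_j={}&g_e\big(\lfloor X_j\rfloor+o_1+\dots+o_u\big)\nonumber\\
&+\sum_{p=1-n_e}^{0}g_eA(p)x_j(p)+\zeta_e,\label{eq:exp}
\end{align}
where $\zeta_e=g_e\xi_u$ satisfies $|\zeta_e|\le B^{\sigma+1}$. The positions in this sum are exactly those visible on link $e$.

\emph{Step 2: producing the noise.} We use dithered quantization with a random step size \cite{Wil,HL}. Let $D_i$ be the number of links entering antenna $i$. For each such link and each time, the common randomness supplies fresh independent variables $V$ and $\Lambda=2\chi/\sqrt{D_i}$. Here $V$ is uniform on $[-\frac12,\frac12]$ and $\chi$ is the length of a standard Gaussian vector in $\mathbb{R}^3$. The transmitter computes the integer $\kappa_e$ nearest to $\zeta_e/\Lambda+V$.

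Given $\zeta_e$ and $\Lambda$, the error
\[
Z_e=\Lambda(\kappa_e-V)-\zeta_e
\]
is uniform on $[-\Lambda/2,\Lambda/2]$. A coordinate of a uniform point on the unit sphere in $\mathbb{R}^3$ is uniform on $[-1,1]$, so $Z_e$ has law $\mathcal{N}(0,1/D_i)$ whatever the value of $\zeta_e$. Thus the errors at a given time are independent of one another, and of the messages, the current inputs $X_j$ and the past.

\emph{Step 3: forming the output.} As side information, link $e$ carries $\lfloor X_j\rfloor$, the indices of $o_1,\dots,o_u$, its unmatched visible digits, and $\kappa_e$. Since $DU<Q$, the sums in \eqref{eq:det} do not wrap around. The receiver subtracts the unmatched digits from them, multiplies the result at height $\ell$ by $A(\ell)$, and sums over $\ell$. By \eqref{eq:shift}, this is the total of the matched terms of \eqref{eq:exp} over all incoming links.

The side information supplies the remaining terms, with $\zeta_e+Z_e$ in place of $\zeta_e$. The receiver therefore obtains
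\[
\sum_{e=(i,j)}g_eX_j+\sum_{e=(i,j)}Z_e,
\]
and the second sum is a standard Gaussian. An antenna with no incoming link draws its noise from the common randomness. By induction on time, any Gaussian code run on these outputs has the same joint distribution of messages, inputs and outputs as on the Gaussian network.

\emph{Step 4: counting the side information.} The offsets need at most $m+o(N)$ bits per link. The unmatched digits need at most $2|\E|m$ bits in all, by Lemma \ref{lem:tile} and the choice of $L$. An integer $\kappa$ has a prefix-free description of length at most $2\log(1+|\kappa|)+2$. By Jensen's inequality and the power constraint, $\lfloor X_j\rfloor$ therefore costs $O(1)$ bits on average over the block. Since $|\kappa_e|\le1+B^{\sigma+1}/\Lambda$ and $\mathrm{E}\Lambda^{-1}<\infty$, the integer $\kappa_e$ costs $o(N)$ bits on average. Hence
\[
\rho\le3|\E|m+o(N),\qquad\rho/\Gamma\le c_1/\log Q+o(1).
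\]
Fano's inequality and Lemma \ref{lem:side} now give \eqref{eq:two}.

\subsection{Completing the Proofs}
\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Each message has a destination that does not know it, and that node receives $O(N)$ digits per slot. So $C_Q(n)=O(N)$.

Let $Q>D$, and note that $B\ge U+1\ge Q/D$ in \eqref{eq:two}. Using \eqref{eq:two} with $N=\lceil\log_B\sqrt P\rceil$ for each $P$ gives
\[
d_+\log(Q/D)\le\Big(1+\frac{c_1}{\log Q}\Big)\limsup_{N\to\infty}\frac{C_Q(n)}N.
\]
In particular, $d_+$ is finite. Combining this with \eqref{eq:one} and letting $Q\to\infty$ yields $d_+\le d_-$, so the limit $d$ exists.

The upper estimate of the theorem is \eqref{eq:one}. Using \eqref{eq:two} with $P=B^{2N}$ for each $N$ gives
\[
\liminf_{N\to\infty}\frac{C_Q(n)}{N\log Q}\ge\frac{1-\log D/\log Q}{1+c_1/\log Q}\,d\ge\Big(1-\frac c{\log Q}\Big)d.
\]
For $Q\le D$ the lower estimate is trivial.
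\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor}]
The deterministic network does not involve $h$, so by Theorem \ref{thm:main} neither does $d$.

Let $\alpha^{(u)}\to\alpha$, let $c'$ bound the constants $c$ of all these vectors, and fix a large $Q$. From a generic sequence for each $\alpha^{(u)}$, select one term $n$, with index $N_u>N_{u-1}$, so far out that
\begin{enumerate}
\item $\|n/N_u-\alpha^{(u)}\|_\infty\le1/u$,
\item $z\cdot n\ne0$ whenever $0<\|z\|_\infty\le u$, and
\item $C_Q(n)/(N_u\log Q)$ is within $1/u$ of the interval given by Theorem \ref{thm:main} for $\alpha^{(u)}$.
\end{enumerate}
Fill in the other indices from a generic sequence for $\alpha$. The resulting sequence is generic for $\alpha$. Theorem \ref{thm:main} then places every limit point of $d(\alpha^{(u)})$ within a factor $(\log Q+c')/(\log Q-c')$ of $d(\alpha)$. Let $Q\to\infty$.
\end{IEEEproof}

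\section{The Size of the Alphabet}
We prove Theorem \ref{thm:alph} with versions of the non-Fano and Fano networks of \cite{DFZ}. Each link is its own class.

\subsection{The Binary Model Can Be Too Small}
There are three sources, and source $k$ has one antenna and one message $W_k$. There are four relays, each with one transmit antenna. Relay $0$ hears all three sources on a single antenna. Every other link ends at an antenna of its own.

For $k=1,2,3$, relay $k$ hears the two sources other than $k$, and destination $k$ hears relays $0$ and $k$ and demands $W_k$. A fourth destination hears relays $1,2,3$ and demands all three messages. All weights equal $1$.

The sources can choose $N-o(N)$ positions that line up at relay $0$ and are visible on all their links. Relay $0$ forwards $W_1+W_2+W_3$, and relay $k$ forwards the sum of the two messages it hears. For odd $Q$ every destination can decode, so the normalized sum rate $3$ is achieved. No source can exceed normalized rate $1$. Theorem \ref{thm:main}, applied along odd $Q$, gives $d=3$.

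Now consider an arbitrary deterministic code. We measure rates and block entropies in units of $m\log Q$ per slot, and omit terms that vanish as the block length and then $N$ tend to infinity. Let $X_k$ be the contribution of source $k$ to the output $S=X_1+X_2+X_3$ of relay $0$, and let $S_k=S-X_k$. Let $V_k$ consist of the top $m$ digits sent by relay $k$ in each slot. Then $H(S)\le1$ and $H(V_k)\le1$. Also $H(X_k)\ge R_k$, since $X_k$ contains all but $o(N)$ of the digits per slot through which $W_k$ enters the network.

The pair $(V_k,S)$ determines $W_k$, so
\begin{equation}\label{eq:pair}
H(V_k,S_k\mid W_k)=H(V_k,S\mid W_k)\le2-R_k.
\end{equation}
The conditioning on the left can be dropped, because $(V_k,S_k)$ is independent of $W_k$. With indices modulo $3$ we have $H(S_k)\ge H(X_{k+1})\ge R_{k+1}$. Hence
\[
H(V_k\mid S_k)\le2-R_k-R_{k+1}.
\]
For even $Q$, each digit of $S_1+S_2+S_3=2S$ is even, so $H(S_1,S_2,S_3)\le3-1/\log Q$. Writing $R=R_1+R_2+R_3$, the fourth destination requires
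\[
R\le H(V_1,V_2,V_3)\le3-\frac1{\log Q}+6-2R.
\]
This proves the first part.

\subsection{The Binary Model Can Be Too Large}
We make two changes to the network. Relay $3$ now hears relays $1$ and $2$ instead of the sources. The fourth destination now hears relay $3$ and source $2$, and demands only $W_1$. The weights are $(3,2,2)$.

For $Q=2$, relay $3$ adds its two inputs and obtains $W_1+W_2$. All three messages then achieve normalized rate $1$, and the weighted sum is $7$.

Let $Q$ be odd. The bound \eqref{eq:pair} still holds, and for $k=1,2$ its conditioning can still be dropped. For $k=3$, the fourth destination gives
\[
I(V_3,S_3;W_3)\le H(V_3\mid W_1,W_2)\le H(V_3)-R_1.
\]
Together with \eqref{eq:pair} this yields $H(S_3\mid V_3)\le2-R_3-R_1$. Now $V_3$ is a function of $(V_1,V_2)$, and for odd $Q$ the triple $(S_1,S_2,S_3)$ determines $(X_1,X_2,X_3)$. Therefore
\begin{align*}
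R&\le H(V_1,S_1)+H(V_2,S_2)+H(S_3\mid V_3)\\
&\le6-2R_1-R_2-R_3,
\end{align*}
that is, $3R_1+2R_2+2R_3\le6$. Theorem \ref{thm:main}, applied along odd $Q$, gives $d\le6$. This proves the second part.

\section{Conclusion}
For generic gains, finding the GDoF region of a Gaussian network is the same problem as finding the capacity region of a network of shifts over a large alphabet. Any deterministic scheme or outer bound that is valid for generic shifts and arbitrarily large alphabets carries over, with no separate Gaussian analysis. At this level of accuracy, generic real coefficients provide the same opportunities for alignment and neutralization as generic shifts. Arguments that are specific to the binary field need not carry over.

The theorem identifies two capacity problems without evaluating either of them. Its error is $o(\log P)$ rather than a constant number of bits, and the translation uses precise knowledge of the gains. It also leaves out gains with algebraic relations other than equality within a class, such as rational gains at equal strengths, whose exact DoF remain unknown in general.

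\begin{thebibliography}{99}
\bibitem{ETW} R. Etkin, D. Tse, and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{ADT} A. S. Avestimehr, S. Diggavi, and D. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{CJS} V. Cadambe, S. A. Jafar, and S. Shamai, ``Interference alignment on the deterministic channel and application to fully connected AWGN interference networks,'' arXiv:0711.2547, 2007.
\bibitem{BT} G. Bresler and D. Tse, ``The two-user Gaussian interference channel: A deterministic view,'' \emph{Eur. Trans. Telecommun.}, vol. 19, 2008.
\bibitem{BPT} G. Bresler, A. Parekh, and D. Tse, ``The approximate capacity of the many-to-one and one-to-many Gaussian interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{JV} S. A. Jafar and S. Vishwanath, ``Generalized degrees of freedom of the symmetric Gaussian $K$ user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
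\bibitem{AK} M. Anand and P. R. Kumar, ``A digital interface for Gaussian relay and interference networks: Lifting codes from the discrete superposition model,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{NM} U. Niesen and M. A. Maddah-Ali, ``Interference alignment: From degrees of freedom to constant-gap capacity approximations,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{Mot} A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{WSV} Y. Wu, S. Shamai, and S. Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{SB} D. Stotz and H. B\"olcskei, ``Characterizing degrees of freedom through additive combinatorics,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
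\bibitem{EO} R. Etkin and E. Ordentlich, ``The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{SA} I. Shomorony and A. S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{CJ} V. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{GTY} L. Grokop, D. Tse, and R. Yates, ``Interference alignment for line-of-sight channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{Bro} A. Z. Broder, ``On the resemblance and containment of documents,'' in \emph{Proc. Compression and Complexity of Sequences}, 1997.
\bibitem{KEM} R. Koetter, M. Effros, and M. M\'edard, ``A theory of network equivalence, Part I: Point-to-point channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
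\bibitem{Wil} D. B. Wilson, ``Layered multishift coupling for use in perfect sampling algorithms (with a primer on CFTP),'' \emph{Fields Inst. Commun.}, vol. 26, 2000.
\bibitem{HL} M. Hegazy and C. T. Li, ``Randomized quantization with exact error distribution,'' in \emph{Proc. IEEE Information Theory Workshop}, 2022.
\bibitem{DFZ} R. Dougherty, C. Freiling, and K. Zeger, ``Insufficiency of linear coding in network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\end{thebibliography}
\end{document}
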